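\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[sort]{cite}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\polylog}{polylog}

\title{A Simpler $\tilde O(n^{2/3})$-Space Algorithm for Matching Size\\
in Dynamic Streams of Bounded Arboricity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McGregor recently showed that one pass over an insert-delete stream and
$O(\varepsilon^{-4/3}\alpha^{4/3}n^{2/3}\polylog n)$ space suffice to estimate
the maximum matching size of a graph of arboricity at most $\alpha$ within a
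factor $(1+\varepsilon)(\alpha+2)$. This note gives a simpler proof. The two new
estimators of that paper are replaced by a single unbiased one, which stores
$O(\log n)$ signed sums of degrees, clips them, and adds them up with fixed
weights. It does not use CountSketch and never searches for high-degree vertices.
\end{abstract}

\section{Introduction}
A graph of arboricity at most $\alpha$ is a union of $\alpha$ forests, so any
$t$ of its vertices span at most $\alpha t$ edges. Even when $\alpha=1$, a
maximum matching of an $n$-vertex graph can be too large to write down in
$o(n)$ space. Esfandiari et al.~\cite{EHLMO} showed that, for bounded $\alpha$,
its size $\mu$ can nevertheless be approximated in $o(n)$ space from a stream of
the edges. The space needed for this task has since been studied in several
stream models~\cite{AKL,Bury,Chitnis,CJMM,KMST,McGregor,MV}.

\paragraph{Our Result.}
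We work with dynamic streams. A sequence of edge insertions and deletions, of any
length and chosen without knowledge of the algorithm's coins, produces a graph
$G$. The arboricity bound is promised for $G$ alone. We give a new proof of the
following theorem.

\begin{theorem}[McGregor~\cite{McGregor}]\label{thm:main}
Let $\varepsilon\in(0,1)$. A randomized algorithm that makes one pass over a
dynamic graph stream and uses
$O(\varepsilon^{-4/3}\alpha^{4/3}n^{2/3}\polylog n)$ space can compute a value
$M_{\rm est}$ that with high probability\footnote{That is, with failure
probability at most $n^{-\gamma}$, for a constant $\gamma$ of our choice that
affects only the hidden constants.} satisfies
\[
 \mu\le M_{\rm est}\le(1+\varepsilon)(\alpha+2)\mu .
\]
\end{theorem}

The proof quotes two results: Vizing's edge-coloring theorem, and the algorithm
of Chitnis et al.~\cite{Chitnis} for small matchings, which is also a black box
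in~\cite{McGregor}.

\paragraph{Previous Work.}
Take $\alpha$ and $\varepsilon$ to be constants. Without deletions,
polylogarithmic space is enough~\cite{CJMM,MV}. With deletions,
Theorem~\ref{thm:main} improved on a one-pass bound of
$\Ot(n^{4/5})$~\cite{Chitnis,Bury}, and the known one-pass lower bound is
$\Omega(\sqrt n)$~\cite{AKL}. Konrad et al.~\cite{KMST} achieve $\Ot(n^{3/5})$
space with two passes and $\Ot(\sqrt n)$ with three.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original
one. It splits the values of $\mu$ into three ranges. Small $\mu$ is found
exactly. For large $\mu$, a degree statistic of Bury et al.~\cite{Bury} is
estimated by sampling vertices. Most of the work is in the middle range, where
the statistic is estimated by the recursive sketching method of Braverman and
Ostrovsky~\cite{BO}. The vertex set is halved repeatedly, and a CountSketch at
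every level estimates the degree of each surviving vertex. The accuracy of these
estimates rests on a bound on the tail of the degree sequence, which needs $\mu$
to be at most about the width of the sketch.

From~\cite{McGregor} we keep the statistic, the treatment of small $\mu$, the way
estimates are combined, and the idea of halving repeatedly with one correction
per level. What is new is that each correction can be a single clipped counter.
This removes CountSketch, the estimates of individual degrees, the bound on the
tail of the degree sequence, and the separate estimator for large $\mu$. The
price is speed, on which the theorem makes no claim: our algorithm visits every
copy of the estimator at each update.

\paragraph{Notation and Assumptions.}
Graphs are simple and undirected, and the vertex set $V$ and the integer
$\alpha\ge1$ are known in advance. By adding isolated vertices we make
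$n=|V|=2^L$ for an integer $L\ge1$. The graph $G$ has $m$ edges and degree vector
$d=(d_v)_{v\in V}$. One counter maintains $m$, and we answer $0$ if $m=0$; so
assume $m\ge1$. For $x\in\mathbb R^V$ and $S\subseteq V$, let
$x(S)=\sum_{v\in S}x_v$. The notation $\Ot$ hides $\polylog n$ factors.

\section{Technical Overview}

\subsection{The Degree Statistic}
Let $D=\alpha+1$. Call $v$ \emph{heavy} if $d_v>D$, and let $h$ be the number of
heavy vertices. Define the \emph{capped degrees} and the statistic of Bury et
al.\ by
\[
 c_v=\min\{d_v,D\},\qquad Q=c(V)-m .
\]
The next lemma is known. For completeness we include a proof, adapted from an
argument of McGregor and Vorotnikova~\cite{MV}.

\begin{lemma}[Bury et al.~\cite{Bury}]\label{lem:statistic}
$\max\{\mu,h\}\le Q\le(\alpha+2)\mu$.
\end{lemma}
\begin{proof}
Let $e_j$ count the edges with exactly $j$ heavy endpoints. Then
$c(V)=Dh+2e_0+e_1$ and $e_2\le\alpha h$, so $Q=Dh+e_0-e_2\ge h+e_0$. At most $h$
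edges of a matching touch heavy vertices, so $h+e_0\ge\mu$.

Now let each vertex $v$ mark $c_v$ of its edges. At least $c(V)-m=Q$ edges are
marked twice, and they form a graph of maximum degree at most $D$. By Vizing's
theorem~\cite{Vizing}, such a graph is a union of $D+1$ matchings. Hence
$Q\le(D+1)\mu$.
\end{proof}

\subsection{Estimation via Clipped Counters}
Our contribution is the following lemma, which is proved in
Section~\ref{sec:tournament}. It holds whatever the value of $\mu$.

\begin{lemma}[Tournament Estimator]\label{lem:estimator}
One pass and $\Ot(1)$ space suffice to compute a random variable $\widehat q$ with
\[
 \E[\widehat q\,]=Q\qquad\text{and}\qquad
 \Var(\widehat q\,)\le65D^2L^2nQ .
\]
\end{lemma}

Here is the idea. Pair up a set of vertices and choose a random winner in each
pair. The capped degree sum of the set is twice that of the winners, plus the
difference between the losers' and the winners' sums. The winners can be handled
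recursively. The difference is not linear in the stream, so we maintain the same
difference for the \emph{true} degrees. At the end we clip it to the short
interval around $0$ in which the capped difference is very likely to lie.
Barring that unlikely exception, we make no error if the set has no heavy
vertex, and otherwise an error of at most the length of the interval. By
symmetry between winners and losers, the error has mean zero.

\subsection{Combining Estimates (Proof of Theorem~\ref{thm:main})}
Averaging copies of $\widehat q$ is efficient when $\mu$ is large. For small
$\mu$ we use the following result.\footnote{See Sections 2.1 and 3.1 of the arXiv
version of~\cite{Chitnis}. A linear sketch of size $\Ot(K^2)$ yields a subgraph
of $G$ that, if $\mu\le K$, contains a maximum matching of $G$ with probability
$1-1/\mathrm{poly}(K)$. Let $\widehat\mu$ be the size of the largest matching
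found in $O(\log n)$ independent runs.}

\begin{lemma}[Chitnis et al.~\cite{Chitnis}]\label{lem:small}
Given an integer $2\le K\le n$, one pass over a dynamic graph stream and
$\Ot(K^2)$ space suffice to compute a number $\widehat\mu$ such that, with high
probability, $\widehat\mu\le\mu$, with equality if $\mu\le K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\varepsilon/5$ and $K=\lceil(D^2n/\eta^2)^{1/3}\rceil$, so that the
space we are allowed is $\Ot(K^2)$. If $K>n$, store all degrees and output $Q$.
Otherwise, consider the mean of $260L^2K^2$ independent copies of $\widehat q$.
Its variance is at most $D^2nQ/(4K^2)\le\eta^2KQ/4$. By Chebyshev's inequality,
it is within $\eta\sqrt{KQ}$ of $Q$ with probability at least $3/4$. The median
$\widehat Q$ of $O(\log n)$ independent such means therefore satisfies
\begin{equation}\label{eq:accuracy}
 |\widehat Q-Q|\le\eta\max\{K,Q\}
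\end{equation}
with high probability. Compute $\widehat Q$ and $\widehat\mu$ in the same pass,
using $\Ot(K^2)$ space, and output
\[
 M_{\rm est}=\frac{\max\{\widehat\mu,\ \widehat Q-\eta K\}}{1-2\eta}.
\]

Suppose that \eqref{eq:accuracy} and the conclusion of Lemma~\ref{lem:small}
hold, and recall that $\mu\le Q$. Both terms of the maximum are then at most
$(1+\eta)Q$. If $\mu\le K$, the first term equals $\mu$. If $\mu>K$, then $Q>K$
and the second term is at least $(1-2\eta)Q\ge(1-2\eta)\mu$. In both cases,
Lemma~\ref{lem:statistic} gives
\[
 \mu\le M_{\rm est}\le\frac{1+\eta}{1-2\eta}\,Q
 \le(1+\varepsilon)(\alpha+2)\mu .\qedhere
\]
\end{proof}

\section{The Tournament Estimator}\label{sec:tournament}
It remains to prove Lemma~\ref{lem:estimator}. The tools are standard. Counters
with random signs go back to Alon, Matias and Szegedy~\cite{AMS}, halving a set
by pairs is familiar from discrepancy theory, and clipping is familiar from
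robust statistics. Martingale analyses of repeated halving appear in Braverman et
al.~\cite{BKSV}.

\subsection{Definition}
Place the vertices at the leaves of a complete binary tree and hold a knockout
tournament with rounds $0,\dots,L-1$. Let $V_i$ be the set of $n_i=n/2^i$
vertices left after $i$ rounds. Thus $V_0=V$, and $V_L$ consists of the champion
$z$. Game $j$ of round $i$ is decided by a random sign $\sigma_{i,j}$: the
player $r_{i,j}$ from the right subtree wins if the sign is $+1$, and otherwise
the player $\ell_{i,j}$ from the left subtree wins. The sign vectors
$\sigma_0,\dots,\sigma_{L-1}$ are independent, and each has two properties:
\begin{enumerate}
\item[(a)] the entries of $\sigma_i$ are fair and $2L$-wise independent;
\item[(b)] $\sigma_i$ and $-\sigma_i$ have the same distribution.
\end{enumerate}
To arrange this, index the games of round $i$ by distinct elements $j$ of
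$\mathbb F_{2^L}$, pick a uniformly random polynomial $P_i$ of degree less than
$2L$ over this field, and read $\sigma_{i,j}$ from the first bit of $P_i(j)$.
Interpolation gives (a). Adding to $P_i$ a constant whose first bit is $1$ flips
every sign, which gives (b).

For $x\in\mathbb R^V$, the difference between the losers and the winners of round
$i$ is
\begin{equation}\label{eq:delta}
 \Delta_i(x)=x(V_i)-2x(V_{i+1})
 =\sum_{j}\sigma_{i,j}\,(x_{\ell_{i,j}}-x_{r_{i,j}}).
\end{equation}
The sum $\sum_i2^i\Delta_i(c)$ telescopes to $c(V)-nc_z$. So, for every outcome
of the tournament,
\begin{equation}\label{eq:identity}
 Q=nc_z-m+\sum_{i=0}^{L-1}2^i\Delta_i(c).
\end{equation}
Let $\tau_i=2D\lceil\sqrt{Ln_i}\,\rceil$, and let $\clip_i(y)$ be the point of
$[-\tau_i,\tau_i]$ nearest to $y$. The estimator is
\begin{equation}\label{eq:estimator}
 \boxed{\ \widehat q=nc_z-m+\sum_{i=0}^{L-1}2^i\clip_i\bigl(\Delta_i(d)\bigr).\ }
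\end{equation}

\paragraph{Implementation.}
Draw the polynomials before the stream begins; they occupy $O(L^3)$ bits. To
evaluate \eqref{eq:estimator} we need only the $L+2$ counters
$m,d_z,\Delta_0(d),\dots,\Delta_{L-1}(d)$. Each is a linear function of $d$ and
takes $O(L)$ bits. The coefficient of $d_v$ in each counter is determined by the
$L$ signs on the path from $v$ to the root. So the counters can be updated in
$\Ot(1)$ space whenever an edge is inserted or deleted.

\subsection{Analysis}
Let $E_i=\clip_i(\Delta_i(d))-\Delta_i(c)$. By \eqref{eq:identity} and
\eqref{eq:estimator}, $\widehat q-Q=\sum_i2^iE_i$.

\paragraph{Error in One Round.}
We first check that $\Delta_i(c)$ rarely leaves $[-\tau_i,\tau_i]$, by the usual
proof of Khintchine's inequality. Fix the rounds before $i$. By \eqref{eq:delta},
$\Delta_i(c)$ is a sum of $n_i/2$ fixed numbers in $[-D,D]$ with random signs.
Expand its $2L$-th power. By (a), a term has nonzero mean only if its $2L$
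indices can be split into pairs of equal indices. There are at most $(2L)^L$
pairings, and $(n_i/2)^L$ choices of indices for each. Hence
$\E[\Delta_i(c)^{2L}]\le(D^2Ln_i)^L\le(\tau_i/2)^{2L}$, and Markov's inequality
gives
\[
 \Pr\bigl[\,|\Delta_i(c)|>\tau_i\,\bigr]\le2^{-2L}=n^{-2}.
\]
As this holds for every outcome of the earlier rounds, it also holds
unconditionally. There are now three cases.
\begin{enumerate}
\item $|\Delta_i(c)|>\tau_i$. This has probability at most $n^{-2}$, and
$|E_i|\le2|\Delta_i(c)|\le Dn_i$.
\item $|\Delta_i(c)|\le\tau_i$ and $V_i$ contains a heavy vertex. Each vertex
lies in $V_i$ with probability $2^{-i}$, so this has probability at most
$h/2^i$. Here $|E_i|\le2\tau_i$.
\item $|\Delta_i(c)|\le\tau_i$ and $V_i$ contains no heavy vertex. Then
$\Delta_i(d)=\Delta_i(c)$, clipping has no effect, and $E_i=0$.
\end{enumerate}
We have $\tau_i^2\le16D^2Ln_i$, and $Q\ge\max\{1,h\}$ by
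Lemma~\ref{lem:statistic}. Therefore
\begin{equation}\label{eq:oneround}
 4^i\,\E[E_i^2]\le4^i\left(\frac{D^2n_i^2}{n^2}+\frac{4\tau_i^2h}{2^i}\right)
 \le D^2+64D^2Lnh\le65D^2LnQ .
\end{equation}

\paragraph{Total Error.}
Again fix the rounds before $i$; this fixes $E_0,\dots,E_{i-1}$. Replacing
$\sigma_i$ by $-\sigma_i$ negates both $\Delta_i(d)$ and $\Delta_i(c)$. Since
$\clip_i$ is an odd function, it also negates $E_i$. By (b), the conditional mean
of $E_i$ is thus zero. It follows that the $E_i$ have mean zero and are
uncorrelated. So $\E[\widehat q\,]=Q$ and, by \eqref{eq:oneround},
\[
 \Var(\widehat q\,)=\sum_{i=0}^{L-1}4^i\,\E[E_i^2]\le65D^2L^2nQ .
\]
This proves Lemma~\ref{lem:estimator}.\qed

\subsection*{AI Disclosure}
The argument and the text of this note were produced by Claude, an AI model.

\end{document}
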